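\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On extending the Stein--Wainger estimate to sparse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound oscillatory singular integrals with a polynomial phase in terms of the sum $S$ of the reciprocals of the exponents, with no other dependence on the degree or on the number of terms. In particular, the Stein--Wainger integral of a polynomial with $N$ terms is $O(\log(N+1))$. This is sharp, answers a question of Guo, and contains the logarithmic bound in the degree due to Parissis. The estimate holds for the associated convolution operators on $L^p(\R^n)$, $1<p<\infty$, and it leads to a criterion of M\"untz--Sz\'asz type for infinite sets of exponents. We also show that for $p\geq 2$ the maximal operator along a monomial curve has norm of exact order $(1+S)^{1/p}$ on $L^p$. For the moment curve in $\R^d$ the order is $(\log d)^{1/p}$.

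\medskip
\emph{Keywords: } fewnomial; oscillatory integral; Descartes' rule of signs; M\"untz space; maximal function
\end{abstract}

\maketitle

\section{Introduction}

In 1970, Stein and Wainger proved that for a real polynomial $P$ of degree $d$, the integral
\[ I(P):=\pv\int_{\R} e^{iP(t)}\,\frac{dt}{t} \]
is bounded by a constant that depends on $d$ but not on the coefficients \cite{SW70}. Their estimate gives the $L^2$ boundedness of Hilbert transforms along polynomial curves, and it is one of the starting points of the theory of singular Radon transforms \cite{SW78}. In the 1980s it was extended to homogeneous kernels in several variables by Stein \cite{St86}, and to oscillatory singular integral operators on $L^p$ by Ricci and Stein \cite{RS}. Carbery, Wainger and Wright conjectured that the best constant has order $\log d$, and Parissis confirmed this in 2008 \cite{Pa08}. Papadimitrakis and Parissis then obtained the same order in several variables \cite{PP}. For the maximal operator along the moment curve $(t,t^2,\dots,t^d)$, Parissis proved that the norm on $L^2(\R^d)$ is $O(\log d)$ \cite{Pa10}.

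The degree is often a poor measure of how much a real polynomial oscillates. By Descartes' rule of signs, a polynomial with $N$ terms has fewer than $N$ positive roots, whatever its degree. In 2017, Guo showed that $I(P)$ is likewise bounded in terms of $N$ alone \cite{Guo}. He asked whether the constant can be taken to be a power of $\log N$, in analogy with the theorem of Parissis. It is natural to ask at the same time how the constant depends on the individual exponents. For $\Lambda\subseteq \Z_{>0}$, let $\cP(\Lambda)$ be the real span of the monomials $t^\lambda$, $\lambda\in\Lambda$, and put
\[ B(\Lambda):=\sup_{P\in\cP(\Lambda)}|I(P)|. \]

\begin{problem}\label{problem}
Determine the order of growth in $N$ of the supremum of $B(\Lambda)$ over all sets $\Lambda$ with $N$ elements. Decide for which infinite sets $\Lambda$ the constant $B(\Lambda)$ is finite.
\end{problem}

We solve both parts of Problem~\ref{problem}. The quantity that governs the answer is the \emph{M\"untz sum}
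\[ S(\Lambda):=\sum_{\lambda\in\Lambda}\frac1\lambda . \]
We prove that $B(\Lambda)\leq C(1+S(\Lambda))$ with an absolute constant $C$. More generally, this bound holds for convolution operators on $L^p(\R^n)$ with a polynomial phase and a rough homogeneous kernel (Theorem~\ref{thm:operator}). It follows that the order in Problem~\ref{problem} is $\log N$ (Theorem~\ref{thm:fewnomial}). If $\Lambda$ contains an odd integer, then $B(\Lambda)$ is finite exactly when $S(\Lambda)$ is finite (Theorem~\ref{thm:muntz}). The same method shows that for $p\geq2$ the maximal operator along the curve $(t^\lambda)_{\lambda\in\Lambda}$ has norm comparable to $(1+S(\Lambda))^{1/p}$ (Theorem~\ref{thm:maximal}). For the moment curve, this replaces the bound $\log d$ of \cite{Pa10} by the sharp order $\sqrt{\log d}$.

\medskip
All upper bounds come from one statement on the growth of a sum of real powers (Theorem~\ref{thm:growth}). Past an initial range, such a sum is large outside a union of intervals of total logarithmic length $O(S(\Lambda))$. The number of these intervals is controlled by the size that the function has reached, and not by the number of its terms. The closest earlier results are Macintyre's theorem that a non-constant entire function whose exponents have finite M\"untz sum is unbounded on the positive axis \cite{Mac}, and the Remez inequality for M\"untz spaces of Borwein and Erd\'elyi \cite{BE97}. For oscillatory integrals, the measure of a sublevel set is not enough, since van der Corput's lemma has to be applied on each complementary interval.

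Our proof combines generalized divided differences \cite{Muh} with a variant of the maximal term of Wiman--Valiron theory \cite{Hay}. The passage to operators follows known patterns. We split singular kernels into a local and an oscillatory part as in \cite{RS}, and we use polar coordinates as in \cite{St86,PP}. We compare averages along a curve with a semigroup through a square function, as in \cite{SW78,Bou,Pa10}.

Section~\ref{sec:prelim} collects the consequences of Descartes' rule and the classical estimates that we need. Section~\ref{sec:growth} proves the growth theorem. It is applied to singular integrals in Section~\ref{sec:singular} and to maximal operators in Section~\ref{sec:maximal}. Section~\ref{sec:compare} compares the resulting bounds on examples and states what remains open.

\subsection*{Notation}
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Any dependence on parameters is shown by subscripts. We write $|E|$ for the Lebesgue measure of $E$, $\|T\|_p$ for the norm of an operator $T$ on $L^p$, and $\log^+x=\max(\log x,0)$. The Fourier transform of a measure is $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}\,d\mu(x)$. Points $x_0<\dots<x_j$ are \emph{$h$-separated} if $x_{i+1}-x_i\geq h$ for all $i$.

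\section{Preliminaries}\label{sec:prelim}

In this section and the next, $\Lambda=\{\lambda_1<\dots<\lambda_N\}$ is a non-empty set of positive real numbers and $S=S(\Lambda)$. The substitution $t=e^u$ turns sums of powers of $t$ into exponential sums.

\begin{definition}
Let $0\leq j\leq N$.
\begin{itemize}
\item $\cE_j$ is the real span of $e^{\lambda_1u},\dots,e^{\lambda_ju}$. In particular, $\cE_0=\{0\}$.
\item $\Delta_j:=D_j\cdots D_1$, where $D_i:=1-\lambda_i^{-1}\frac{d}{du}$. In particular, $\Delta_0$ is the identity.
\end{itemize}
\end{definition}

The operator $\Delta_j$ annihilates $\cE_j$ and fixes the constants. For a smooth function $G$ and $j<N$ we have
\begin{equation}\label{eq:system}
(\Delta_jG)'=\lambda_{j+1}\,(\Delta_jG-\Delta_{j+1}G).
\end{equation}
Since $D_iG=-\lambda_i^{-1}e^{\lambda_iu}(e^{-\lambda_iu}G)'$, Rolle's theorem gives a zero of $D_iG$ between any two zeros of $G$.

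We use Descartes' rule in the following two forms \cite[Part V, Ch.~1]{PS}. A non-zero real combination of $r$ functions $e^{\mu u}$, $\mu\in\R$, has at most $r-1$ real zeros, counted with multiplicity. Moreover, $\det(e^{\mu_ix_k})_{i,k}>0$ if both $(\mu_i)$ and $(x_k)$ are strictly increasing.

\begin{lemma}\label{lem:signs}
Let $x_0<\dots<x_r$ and $\mu_1<\dots<\mu_r$. Up to a scalar, there is a unique non-zero functional $LG=\sum_{k=0}^r a_kG(x_k)$ that annihilates $e^{\mu_1u},\dots,e^{\mu_ru}$. Its coefficients are non-zero and alternate in sign. The number $L(e^{\mu u})$ has the sign of $a_0$ if $\mu$ is smaller than all $\mu_i$, and the sign of $a_r$ if $\mu$ is larger than all $\mu_i$.
\end{lemma}

\begin{proof}
All maximal minors of the $r\times(r+1)$ matrix $(e^{\mu_ix_k})$ are positive. Hence, up to a scalar, $LG$ is the determinant obtained by adding $(G(x_k))_k$ as the first row, and then $a_k$ has sign $(-1)^k$. For $G=e^{\mu u}$ this determinant is positive in the first case, and has sign $(-1)^r$ in the second.
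\end{proof}

The function in the next example provides the quantitative lower bounds of the paper.

\begin{ex}\label{ex:W}
Let $W\in\cE_N$ be determined by $W(0)=1$ and $W'(0)=\dots=W^{(N-1)}(0)=0$. By Descartes' rule, $W'$ vanishes to order exactly $N-1$ at $0$ and has no other zero. Thus $W$ increases from $0$ to $1$ on $(-\infty,0]$. If $N$ is odd, then $W$ is increasing and positive on all of $\R$.

We have $\Delta_jW(0)=1$ for $j<N$, and $\Delta_NW=0$. Divide \eqref{eq:system} by $\lambda_{j+1}$, integrate over $(-\infty,0]$ and sum over $j$. This gives
\begin{equation}\label{eq:W}
\int_{-\infty}^0W(u)\,du=S.
\end{equation}
\end{ex}

The M\"untz sum enters the upper bounds through two non-increasing functions on $(0,\infty)$. The first is $g(y):=1/\lambda_{\lfloor y\rfloor+1}$ for $y<N$, and $g(y):=0$ for $y\geq N$. For the second, put
\[ F(h):=\sum_{\lambda\in\Lambda}\log^+\frac1{\lambda h},\qquad h>0, \]
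and let $\eta(y)$ be the unique solution $h$ of $F(h)=y$.

\begin{lemma}\label{lem:sums}
We have $\sum_{k\geq0}2^kg(2^{k-1})\leq4S$ and $\sum_{k\geq0}2^k\eta(2^k)\leq2S$.
\end{lemma}

\begin{proof}
Clearly $\int_0^\infty g=S$. Since $\eta$ is the inverse of $F$, also $\int_0^\infty\eta=\int_0^\infty F=S$. Now use that $y f(y)\leq2\int_{y/2}^yf$ for every non-increasing function $f\geq0$.
\end{proof}

Finally, we recall van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St93}. If $\varphi$ is smooth and real valued, and $|\varphi''|\geq A>0$ on an interval $J$, then
\begin{equation}\label{eq:vdc}
\Big|\int_Je^{i\varphi(u)}\,du\Big|\leq8A^{-1/2}.
\end{equation}
Suppose instead that $0<a<b\leq ea$ and $|t^2\varphi''(t)|\geq A$ on $(a,b)$. Then \eqref{eq:vdc}, with $A/b^2$ in place of $A$, and an integration by parts give
\begin{equation}\label{eq:vdc2}
\Big|\int_a^be^{i\varphi(t)}\,\frac{dt}t\Big|\leq8eA^{-1/2}.
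\end{equation}

\section{Growth of exponential sums}\label{sec:growth}

The aim of this section is to show that an exponential sum which has become large cannot be small again at many separated points. We begin with an interpolation estimate. It involves neither the distance between the first and the last point nor an upper bound for the exponents.

Let $0\leq j\leq N$ and $x=(x_0<\dots<x_j)$. By Lemma~\ref{lem:signs}, there is a unique functional $L_xG=\sum_{k}a_kG(x_k)$ that annihilates $\cE_j$ and satisfies $L_x1=1$, and $a_k$ has sign $(-1)^k$. We write $\|L_x\|:=\sum_k|a_k|$.

\begin{lemma}\label{lem:divided}
If $x_0<\dots<x_j$ are $h$-separated, then $\|L_x\|\leq3^je^{F(h)}$.
\end{lemma}

\begin{proof}
For $j<N$ and any $x=(x_0<\dots<x_j)$, define $w(x):=(-1)^jL_x(e^{\lambda_{j+1}u})$. This number is positive by Lemma~\ref{lem:signs}. Translating all points by $h$ multiplies it by $e^{\lambda_{j+1}h}$.

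We claim that $w$ is increasing in each point. Let $x'$ arise from $x$ by moving $x_i$ to $x_i'>x_i$, keeping the order. The functional $L_{x'}-L_x$ is supported on $j+2$ points and annihilates $1$ and $\cE_j$. Its coefficient at $x_i'$ has sign $(-1)^i$, and $j-i$ of the points lie to the right of $x_i'$. By Lemma~\ref{lem:signs}, its last coefficient has sign $(-1)^j$, and so does its value on $e^{\lambda_{j+1}u}$. Hence $w(x')>w(x)$. Moving the points one at a time, starting from the right, we obtain $w(x')\geq w(x)$ whenever $x'\geq x$ coordinatewise.

Now let $1\leq j\leq N$ and let $x$ be $h$-separated. Put $y=(x_0,\dots,x_{j-1})$, $z=(x_1,\dots,x_j)$ and $\alpha=w(y)/w(z)$. As $z\geq y+h$ coordinatewise, we have $0<\alpha\leq e^{-\lambda_jh}$. The functional $(L_y-\alpha L_z)/(1-\alpha)$ annihilates $\cE_j$ and maps $1$ to $1$, so it equals $L_x$. Furthermore,
\[ \frac{1+\alpha}{1-\alpha}\leq1+\frac{2}{e^{\lambda_jh}-1}\leq3\max\Big(1,\frac1{\lambda_jh}\Big). \]
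Since $\|L_x\|=1$ for $j=0$, induction gives $\|L_x\|\leq3^j\prod_{i\leq j}\max(1,1/(\lambda_ih))\leq3^je^{F(h)}$.
\end{proof}

\begin{prop}\label{prop:interpolation}
Let $1\leq r\leq N$ and $R\in\cE_r$. Assume that $|R|\leq A$ at $h$-separated points $x_0<\dots<x_{r-1}$. Then
\[ |\Delta_iR(u)|\leq\tfrac12\,3^re^{F(h)}A\qquad\text{for all }u\leq x_0\text{ and }0\leq i\leq r. \]
\end{prop}

\begin{proof}
For $0\leq j\leq r$, let $U_j$ and $R_j$ be the elements of $\cE_j$ that agree at $x_0,\dots,x_{j-1}$ with $1$ and with $R$, respectively. Thus $U_0=R_0=0$ and $R_r=R$.

For $j<r$ put $c_j:=L_{(x_0,\dots,x_j)}R$. The same functional annihilates $R-c_j$. Its kernel on the $j+1$ points is the restriction of $\cE_j$, so $R-c_j$ agrees at $x_0,\dots,x_j$ with some $G_j\in\cE_j$. By uniqueness of interpolation, $R_j=c_jU_j+G_j$ and $R_{j+1}=c_jU_{j+1}+G_j$. Therefore
\begin{equation}\label{eq:newton}
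R=\sum_{j=0}^{r-1}c_j\,(U_{j+1}-U_j).
\end{equation}

We show that $0\leq\Delta_iU_j\leq1$ on $(-\infty,x_0]$. For $i\geq j$ the function is zero. For $i<j$, consider $G=\Delta_i(1-U_j)=1-\Delta_iU_j$. It has at least $j-i$ zeros in $[x_0,\infty)$ by Rolle's theorem. Its derivative is a non-zero combination of $j-i$ exponentials, so by Descartes' rule all zeros of $G'$ lie between these zeros of $G$. Hence $G$ is monotone to the left of the first of them, where it goes from $1$ to $0$.

It follows from \eqref{eq:newton} that $|\Delta_iR|\leq\sum_{j<r}|c_j|$ on $(-\infty,x_0]$. Lemma~\ref{lem:divided} gives $|c_j|\leq3^je^{F(h)}A$, and summing over $j$ completes the proof.
\end{proof}

To apply Proposition~\ref{prop:interpolation} with $r$ much smaller than $N$, we discard the large exponents as follows.

\begin{lemma}\label{lem:truncation}
Let $Q\in\cE_N$ and $1\leq r\leq N$, and assume that $|\Delta_rQ|\leq1$ on $(-\infty,b]$. Then there is $R\in\cE_r$ such that $|\Delta_i(Q-R)|\leq1$ on $(-\infty,b]$ for $0\leq i\leq r$.
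\end{lemma}

\begin{proof}
Choose $R\in\cE_r$ such that $G=Q-R$ vanishes to order $r$ at $b$. Then $\Delta_rG=\Delta_rQ$, and $\Delta_iG(b)=0$ for $i<r$. Solving \eqref{eq:system} gives
\[ \Delta_iG(u)=\int_u^b\lambda_{i+1}e^{-\lambda_{i+1}(s-u)}\,\Delta_{i+1}G(s)\,ds\qquad (u\leq b,\ i<r). \]
The kernel has integral at most $1$, so the claim follows by downward induction on $i$.
\end{proof}

From now on $K:=e^{14}$. For a non-zero $Q\in\cE_N$, define
\[ M(u):=\max_{0\leq j<N}K^j|\Delta_jQ(u)|. \]
This function is positive, since $Q$ has no zero of order $N$, and it is locally Lipschitz. Suppose that $M$ is differentiable at $u$ and that the index $j$ attains the maximum there. Then $|\Delta_{j+1}Q(u)|\leq|\Delta_jQ(u)|/K$, and \eqref{eq:system} gives
\begin{equation}\label{eq:rate}
(\log M)'(u)=\frac{(\Delta_jQ)'(u)}{\Delta_jQ(u)}\geq\frac{\lambda_{j+1}}2 .
\end{equation}
In particular, $M$ increases from $0$ to $\infty$. We define $u_0<u_1<\cdots$ by
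\begin{equation}\label{eq:uk}
M(u_k)=K^{2^k}.
\end{equation}
Then $u_k\to\infty$, and $u_{k+1}-u_k\leq28\cdot2^k/\lambda_1$ by \eqref{eq:rate}.

\begin{thm}\label{thm:growth}
Let $Q\in\cE_N$ be non-zero and let $u_k$ be as in \eqref{eq:uk}. There are sets $E_k\subseteq\R$, $k\geq0$, such that:
\begin{itemize}
\item[(i)] $E_k$ is a union of at most $2^{k+1}$ intervals.
\item[(ii)] $|Q|>\exp(2^{k+1})$ on $[u_k,u_{k+1}]\setminus E_k$.
\item[(iii)] $\sum_{k\geq0}|E_k|\leq120\,S$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $k$ and put
\[ r:=\min(N,2^{k+1}),\qquad A:=\exp(2^{k+1}),\qquad h:=\eta(2^k),\qquad \ell:=28\cdot2^kg(2^{k-1}). \]
Assume that $|Q|\leq A$ at $h$-separated points $x_0<\dots<x_{r-1}$ of $[u_k,u_{k+1}]$. We claim that $x_0\leq u_k+\ell$.

For $r\leq i\leq N$ we have $|\Delta_iQ|\leq1$ on $(-\infty,u_{k+1}]$. Indeed, either $i=N$ and the function is zero, or $2^{k+1}\leq i<N$ and $|\Delta_iQ|\leq K^{-i}M(u_{k+1})\leq1$. Let $R\in\cE_r$ be given by Lemma~\ref{lem:truncation} with $b=u_{k+1}$. Then $|R|\leq2A$ at the points $x_0,\dots,x_{r-1}$. By Proposition~\ref{prop:interpolation}, for all $u\leq x_0$ and all $0\leq i\leq N$,
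\[ |\Delta_iQ(u)|\leq1+3^re^{F(h)}A\leq2\cdot9^{2^k}\exp(3\cdot2^k)\leq\exp(7\cdot2^k)=K^{2^{k-1}}. \]
On $[u_k,x_0]$ we have $M\geq K^{2^k}$. So on this interval the maximum defining $M$ can only be attained at indices $j\geq2^{k-1}$, and these satisfy $1/\lambda_{j+1}\leq g(2^{k-1})$. The function $\log M$ increases by at most $14\cdot2^k$ on $[u_k,x_0]$. Thus \eqref{eq:rate} gives $x_0-u_k\leq\ell$, as claimed.

Consider the set $Z:=\{u\in(u_k+\ell,u_{k+1}]\mid|Q(u)|\leq A\}$. By the claim, a maximal $h$-separated subset of $Z$ has at most $r-1$ points. The intervals of length $2h$ centered at these points cover $Z$. Let $E_k$ be the union of these intervals and $[u_k,u_k+\ell]$. Then (i) and (ii) hold, and
\[ |E_k|\leq28\cdot2^kg(2^{k-1})+4\cdot2^k\eta(2^k). \]
Now (iii) follows from Lemma~\ref{lem:sums}.
\end{proof}

For integer exponents, the starting point $u_0$ can be estimated from the coefficients. This is a version of the coefficient estimates of Clarkson and Erd\H{o}s \cite{CE}, and we include the proof.

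\begin{lemma}\label{lem:coefficients}
Assume that $\Lambda\subseteq\Z_{>0}$, and let $Q=\sum_{\lambda\in\Lambda}a_\lambda e^{\lambda u}$ and $v\in\R$. If $|a_\lambda|e^{\lambda v}\geq1$ for some $\lambda\in\Lambda$, then $u_0\leq v+2S+19$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_l$. Consider the polynomial of degree less than $N$ that equals $1$ at $\lambda$ and $0$ on the rest of $\Lambda$. By Newton's interpolation formula, it is
\[ \sum_{j=l-1}^{N-1}\beta_j\prod_{i\leq j}\Big(1-\frac z{\lambda_i}\Big),\qquad\text{where}\quad
|\beta_j|=\frac{\lambda}{\lambda_{j+1}}\prod_{i\leq j+1,\ i\neq l}\frac{\lambda_i}{|\lambda_i-\lambda|}. \]
Substituting $d/du$ for $z$ gives $a_\lambda e^{\lambda u}=\sum_j\beta_j\Delta_jQ(u)$.

In the formula for $|\beta_j|$ we have $\lambda\leq\lambda_{j+1}$. Each factor with $\lambda_i\geq2\lambda$ is at most $1+2\lambda/\lambda_i$, so these factors contribute at most $e^{2\lambda S}$. As the exponents are distinct integers, the remaining factors contribute at most
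\[ \prod_{1\leq m<2\lambda,\ m\neq\lambda}\frac{2\lambda}{|m-\lambda|}=\Big(\frac{(2\lambda)^{\lambda-1}}{(\lambda-1)!}\Big)^2\leq e^{4\lambda}. \]
Since $|\Delta_jQ(u_0)|\leq K^{1-j}$, we obtain $e^{\lambda(u_0-v)}\leq|a_\lambda|e^{\lambda u_0}\leq2Ke^{(2S+4)\lambda}$. Taking logarithms proves the lemma.
\end{proof}

The next corollary is the only result of this section that is used later.

\begin{cor}\label{cor:partition}
Under the assumptions of Lemma~\ref{lem:coefficients}, the half-line $(v-1,\infty)$ is the disjoint union of a set $E$ and of the intervals of families $\cI_0,\cI_1,\dots$, such that:
\begin{itemize}
\item[(i)] $|E|\leq122S+20$.
\item[(ii)] $\cI_k$ consists of at most $32\cdot2^k$ intervals, each contained in some $[j,j+1]$ with $j\in\Z$.
\item[(iii)] $|Q|\geq\exp(2^{k+1})$ on every interval of $\cI_k$.
\end{itemize}
\end{cor}

\begin{proof}
The set $([u_k,u_{k+1})\cap(v-1,\infty))\setminus E_k$ is a union of at most $2^{k+1}+1$ intervals, and it contains at most $28\cdot2^k+1$ integers. Cutting it at the integers gives $\cI_k$. The remaining set $E$ is contained in $(v-1,u_0)\cup\bigcup_kE_k$. So (i) follows from Theorem~\ref{thm:growth} and Lemma~\ref{lem:coefficients}.
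\end{proof}

\begin{ex}\label{ex:far}
Let $d\geq3$, $T=2^{d-2}$, and $Q(\log t)=t(1-t/T)^{d-1}$. We may take $v=0$, and $S\leq1+\log d$. For $T/2\leq t\leq3T/2$ we have $|Q(\log t)|<1$. Hence $E$ must contain an interval of length $\log3$ at distance about $d\log2$ from $v$. So although $E$ has measure $O(1+S)$, it cannot be confined to an interval of such length starting at $v-1$.
\end{ex}

\section{Oscillatory singular integrals}\label{sec:singular}

We now restrict a polynomial in $n$ variables to the rays through the origin and apply Corollary~\ref{cor:partition} on each ray. Write $P=\sum_\lambda P_\lambda$ with $P_\lambda$ homogeneous of degree $\lambda$, and set $\Lambda(P):=\{\lambda\geq1\mid P_\lambda\neq0\}$. This set has no more elements than $P$ has monomials.

Let $\sigma$ be the surface measure on the unit sphere $\mathbb S^{n-1}$, and let $\Omega\in L\log L(\mathbb S^{n-1})$ have mean zero. For $0<a<b<\infty$ define
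\[ T_P^{a,b}f(x):=\int_{a<|y|<b}e^{iP(y)}\,\frac{\Omega(y/|y|)}{|y|^n}\,f(x-y)\,dy. \]
We need two classical facts. The first is the theorem of Calder\'on and Zygmund \cite{CZ}: for $1<p<\infty$, uniformly in $a$ and $b$,
\begin{equation}\label{eq:CZ}
\|T_0^{a,b}\|_p\leq C_{n,p}\|\Omega\|_{L\log L}.
\end{equation}
The second is the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $H$ is a polynomial of degree $\lambda$, $U$ is the unit ball of $\R^n$, and $X\subseteq U$ has positive measure, then
\begin{equation}\label{eq:remez}
\sup_U|H|\leq\big(4n|U|/|X|\big)^\lambda\sup_X|H|.
\end{equation}

\begin{thm}\label{thm:operator}
Let $P$ be a real polynomial in $n$ variables, $S=S(\Lambda(P))$, and $1<p<\infty$. Then, uniformly in $a$ and $b$,
\[ \|T_P^{a,b}\|_p\leq C_p\,(1+S)\,\|\Omega\|_{L^1}+C_{n,p}\,\|\Omega\|_{L\log L}. \]
\end{thm}

\begin{proof}
The constant and linear terms of $P$ only compose the operator with multiplications by unimodular functions, so we may assume that they vanish. By \eqref{eq:CZ}, we may also assume that $P\neq0$. For $\theta\in\mathbb S^{n-1}$ put
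\[ \rho(\theta):=\max_{\lambda\in\Lambda(P)}|P_\lambda(\theta)|^{1/\lambda}. \]
After a dilation, which changes $a$ and $b$ but not $\Lambda(P)$, we have $\max\rho=1$. We write $y=t\theta$ and split the kernel into three parts.

\smallskip
\emph{The part $t\leq1/e$.} Here $|P(t\theta)|\leq\sum_{\lambda\geq1}t^\lambda\leq2t$. Replacing $e^{iP}$ by $1$ changes the kernel by a function of $L^1$ norm at most $\|\Omega\|_{L^1}$. The resulting operator is covered by \eqref{eq:CZ}.

\smallskip
\emph{The part $1/e<t\leq1/(e\rho(\theta))$.} This part of the kernel has $L^1$ norm at most $\int|\Omega|\log(1/\rho)\,d\sigma$. Choose $\lambda$ such that $\max_{\mathbb S^{n-1}}|P_\lambda|=1$. For $s>0$, apply \eqref{eq:remez} to $P_\lambda$ and $X=\{t\theta\mid0\leq t\leq1,\ \rho(\theta)\leq s\}$. This gives $\sigma\{\rho\leq s\}\leq4ns\,\sigma(\mathbb S^{n-1})$, and hence $\int\rho^{-1/2}\,d\sigma\leq C_n$. By the duality of $L\log L$ and $\exp L$, the $L^1$ norm in question is at most $C_n\|\Omega\|_{L\log L}$.

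\smallskip
\emph{The part $t>1/(e\rho(\theta))$.} Fix $\theta$ with $\rho(\theta)>0$, and put $v:=-\log\rho(\theta)$. By Minkowski's inequality and Fubini's theorem, it is enough to show that convolution on $\R$ with the kernel
\[ e^{iP(t\theta)}/t,\qquad a<t<b,\quad\log t>v-1, \]
has norm at most $C_p(1+S)$ on $L^p(\R)$. Consider
\[ Q(u):=\sum_{\lambda\in\Lambda(P)}\lambda(\lambda-1)P_\lambda(\theta)e^{\lambda u},\qquad\text{so that}\quad Q(\log t)=t^2\,\frac{d^2}{dt^2}P(t\theta). \]
All $\lambda\in\Lambda(P)$ are at least $2$, so $Q$ and $v$ satisfy the assumptions of Corollary~\ref{cor:partition}.

The part of the kernel with $\log t\in E$ has $L^1$ norm at most $122S+20$. Let $\kappa_k$ be the part where $\log t$ lies in an interval of $\cI_k$. Its $L^1$ norm is at most $32\cdot2^k$. Adding a linear function to the phase does not change the second derivative, so \eqref{eq:vdc2} gives
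\[ \sup_\xi|\widehat{\kappa_k}(\xi)|\leq32\cdot2^k\cdot8e\exp(-2^k). \]
By the Riesz--Thorin theorem, convolution with $\kappa_k$ has norm at most $C2^k\exp(-\vartheta2^k)$ on $L^p$, where $\vartheta=2\min(1/p,1-1/p)>0$. The sum of these norms is at most $C_p$, which finishes the proof.
\end{proof}

We turn to Problem~\ref{problem}. The kernel of $T_P^{a,b}$ is integrable, so its Fourier transform is continuous, and its value at $0$ is bounded by $\|T^{a,b}_P\|_2$. For $n=1$ and $\Omega(\pm1)=\pm1$, Theorem~\ref{thm:operator} therefore gives
\begin{equation}\label{eq:scalar}
\Big|\int_{a<|t|<b}e^{iP(t)}\,\frac{dt}t\Big|\leq C(1+S(\Lambda))\qquad\text{for all }P\in\cP(\Lambda).
\end{equation}

\begin{thm}\label{thm:fewnomial}
For every finite $\Lambda\subseteq\Z_{>0}$, with subset of odd elements $\Lambda_{\rm odd}$, we have
\[ \tfrac12S(\Lambda_{\rm odd})\leq B(\Lambda)\leq C(1+S(\Lambda)). \]
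In particular, the supremum of $|I(P)|$ over all real polynomials with at most $N$ terms lies between $\frac14\log(N+1)$ and $C\log(N+1)$.
\end{thm}

\begin{proof}
The upper bound follows from \eqref{eq:scalar}. For the lower bound, assume that $\Lambda_{\rm odd}\neq\emptyset$. Removing its largest element if necessary, we find a subset $\Lambda'$ of odd cardinality with $S(\Lambda')\geq\frac12S(\Lambda_{\rm odd})$. Let $W$ be the function of Example~\ref{ex:W} for $\Lambda'$, and define $P\in\cP(\Lambda')$ by $P(e^u)=W(u)$.

The polynomial $P$ is odd, so $I(sP)=2i\int_\R\sin(sW(u))\,du$ for $s>0$. We integrate this against $e^{-s}\,ds$. By \eqref{eq:scalar} and dominated convergence, the order of integration may be changed. As $W>0$ on $\R$ and $W\leq1$ on $(-\infty,0]$, we get from \eqref{eq:W} that
\[ B(\Lambda)\geq2\int_\R\frac{W(u)}{1+W(u)^2}\,du\geq\int_{-\infty}^0W(u)\,du=S(\Lambda'). \]
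Finally, a set of $N$ positive integers has M\"untz sum at most $1+\log N$, and the set $\{1,3,\dots,2N-1\}$ has M\"untz sum at least $\frac12\log(N+1)$.
\end{proof}

If all elements of $\Lambda$ are even, then $B(\Lambda)=0$. In every other case, the condition in the second part of Problem~\ref{problem} is the one in the M\"untz--Sz\'asz theorem. We use that theorem in the following form \cite[Ch.~4]{BE}: if $0<\mu_1<\mu_2<\cdots\to\infty$ and $\sum1/\mu_j=\infty$, then the span of the $t^{\mu_j}$ is uniformly dense in $\{f\in C[0,1]\mid f(0)=0\}$.

\begin{thm}\label{thm:muntz}
Let $\Lambda\subseteq\Z_{>0}$ contain an odd integer. Then $B(\Lambda)<\infty$ if and only if $S(\Lambda)<\infty$.
\end{thm}

\begin{proof}
Sufficiency follows from \eqref{eq:scalar}. Assume that $S(\Lambda)=\infty$, and write $I_1(\varphi):=\pv\int_{-1}^1e^{i\varphi(t)}\,dt/t$.

We first show that $|I_1(P)|\leq B(\Lambda)$ for all $P\in\cP(\Lambda)$. Let $\varphi=P+t^\lambda$ with $\lambda\in\Lambda$. Then $|I_1(\varphi)-I_1(P)|\leq2/\lambda$. For large $\lambda$, we have $|t^2\varphi''(t)|\geq\frac12\lambda^2|t|^\lambda$ whenever $|t|\geq1$. Applying \eqref{eq:vdc2} on the sets $e^j\leq|t|\leq e^{j+1}$, $j\geq0$, gives $|I(\varphi)-I_1(\varphi)|\leq C/\lambda$. Now let $\lambda\to\infty$.

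At least one of the sets $\Lambda_{\rm odd}$ and $\Lambda\setminus\Lambda_{\rm odd}$ has infinite M\"untz sum. Call it $\Lambda'$. Let $\psi\in C[0,1]$ be real with $\psi(t)=O(t)$, and let $\delta>0$. The M\"untz--Sz\'asz theorem for the exponents $\lambda-\frac12$ gives $P\in\cP(\Lambda')$ with $|P(t)-\psi(t)|\leq\delta t^{1/2}$ on $[0,1]$. Changing a phase by at most $\delta|t|^{1/2}$ changes $I_1$ by at most $4\delta$.

Let $T>1$. If $\Lambda'=\Lambda_{\rm odd}$, we approximate in this way the odd function that equals $\min(Tt,1)$ on $[0,1]$, and obtain $B(\Lambda)\geq2\sin(1)\log T$. Otherwise, let $m\in\Lambda$ be odd. We approximate the even function $T|t|^m$ and subtract $Tt^m$. This gives
\[ B(\Lambda)\geq|I_1(T|t|^m-Tt^m)|\geq\int_0^1\big(1-\cos(2Tt^m)\big)\frac{dt}t=\frac1m\int_0^{2T}\frac{1-\cos s}s\,ds. \]
In both cases the lower bound tends to infinity with $T$.
\end{proof}

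\section{Maximal averages along curves}\label{sec:maximal}

In Section~\ref{sec:singular}, the exceptional set was estimated in $L^1$. In this section it is estimated through a square function, and it costs only $\sqrt{1+S}$. For a curve $\Gamma\colon\R\to\R^d$ and a Borel function $f$ on $\R^d$, let
\[ \cM_\Gamma f(x):=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-\Gamma(t))|\,dt. \]
We use Stein's maximal theorem \cite[Ch.~III]{St70} in the following case. If $(\nu_s)_{s>0}$ is a weakly continuous convolution semigroup of symmetric probability measures on $\R^d$, then
\begin{equation}\label{eq:stein}
\big\|\sup_{s>0}|\nu_s*f|\,\big\|_{L^2}\leq C\|f\|_{L^2},
\end{equation}
where $C$ depends neither on the semigroup nor on $d$. We build the semigroup from the curve itself, so that its jumps lie on $\pm\Gamma$.

\begin{thm}\label{thm:maximal}
Let $\Lambda=\{\lambda_1<\dots<\lambda_N\}\subseteq\Z_{>0}$ and $S=S(\Lambda)$.
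\begin{itemize}
\item[(i)] If all components of $\Gamma\colon\R\to\R^d$ belong to $\cP(\Lambda)$, then $\|\cM_\Gamma\|_p\leq C(1+S)^{1/p}$ for $2\leq p<\infty$.
\item[(ii)] If $\Gamma(t)=(t^{\lambda_1},\dots,t^{\lambda_N})$, then $\|\cM_\Gamma\|_p\geq c\,(1+S)^{1/p}$ for $1<p<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(i) For $j\in\Z$, define a probability measure $\mu_j$ by $\int f\,d\mu_j=\int_j^{j+1}f(\Gamma(e^u))\,du$. For every $r>0$,
\[ \frac1r\int_0^r|f(x-\Gamma(t))|\,dt\leq\sum_{j\leq\log r}\frac{e^{j+1}}r\,(\mu_j*|f|)(x)\leq5\sup_j\,(\mu_j*|f|)(x). \]
The curve $\Gamma(-t)$ satisfies the same assumption as $\Gamma$, and $f\mapsto(\mu_j*f)_j$ has norm $1$ from $L^\infty$ to $L^\infty(\ell^\infty)$. By interpolation, it is therefore enough to prove that
\begin{equation}\label{eq:goal}
\big\|\sup_j|\mu_j*f|\,\big\|_{L^2}\leq C\sqrt{1+S}\,\|f\|_{L^2}.
\end{equation}

Fix $\xi\in\R^d$ such that $\varphi(u):=\xi\cdot\Gamma(e^u)=\sum_\lambda c_\lambda e^{\lambda u}$ is not identically zero, and define $v=v(\xi)$ by $e^{-v}=\max_\lambda|c_\lambda|^{1/\lambda}$. For $u\leq v-1$ we have $|\varphi(u)|\leq2e^{u-v}$. Hence
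\begin{equation}\label{eq:small}
|\widehat{\mu_j}(\xi)-1|\leq2e^{j+1-v}\qquad\text{for }j\leq v-2.
\end{equation}
Corollary~\ref{cor:partition} applies to $Q=\varphi''$ and $v$. Together with \eqref{eq:vdc}, it gives
\[ \sum_{j>v}|\widehat{\mu_j}(\xi)|\leq|E|+\sum_{k\geq0}32\cdot2^k\cdot8\exp(-2^k)\leq C(1+S). \]
Let $\chi_j=1$ for $j\leq v$ and $\chi_j=0$ for $j>v$. Combining the last two estimates, we find an absolute constant $C_0\geq1$ such that
\begin{equation}\label{eq:l1}
\sum_{j\in\Z}|\widehat{\mu_j}(\xi)-\chi_j|\leq H:=C_0(1+S).
\end{equation}

Put $\alpha:=1/(4H)$, and define on $\R^d$
\[ \Psi(\xi):=\alpha\sum_{j\in\Z}e^{-\alpha j}\big(1-\operatorname{Re}\widehat{\mu_j}(\xi)\big). \]
The terms are non-negative. The series converges locally uniformly, because $\alpha\leq\frac14$ and $\Gamma(t)=O(t)$ near $0$. If $\Psi_0$ is a finite partial sum, then $e^{-s\Psi_0}$ is the Fourier transform of a symmetric compound Poisson distribution. By L\'evy's continuity theorem, $e^{-s\Psi}=\widehat{\nu_s}$ for a semigroup $(\nu_s)$ to which \eqref{eq:stein} applies.

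For $\xi$ as above, we claim that
\begin{equation}\label{eq:psi}
\tfrac12e^{-\alpha v}\leq\Psi(\xi)\leq Ce^{-\alpha v}.
\end{equation}
For the upper bound, use \eqref{eq:small} when $j\leq v-2$, and $1-\operatorname{Re}\widehat{\mu_j}\leq2$ when $j>v-2$. Then sum the two geometric series. For the lower bound, keep only the terms with $j>v$. By \eqref{eq:l1},
\[ \Psi(\xi)\geq\alpha\sum_{j>v}e^{-\alpha j}-\alpha He^{-\alpha v}\geq\big(e^{-\alpha}-\tfrac14\big)e^{-\alpha v}\geq\tfrac12e^{-\alpha v}. \]

Let $s_j:=e^{\alpha j}$. From \eqref{eq:psi} and the inequalities $1-e^{-x}\leq x$ and $e^{-x}\leq1/x$, we get
\[ \sum_{j\in\Z}|\widehat{\nu_{s_j}}(\xi)-\chi_j|\leq C\sum_{j\in\Z}e^{-\alpha|j-v|}\leq CH. \]
Together with \eqref{eq:l1} and $|\widehat{\mu_j}-\widehat{\nu_{s_j}}|\leq2$, this shows that
\[ \sum_{j\in\Z}|\widehat{\mu_j}(\xi)-\widehat{\nu_{s_j}}(\xi)|^2\leq CH. \]
If $\xi\cdot\Gamma$ is identically zero, the left-hand side vanishes. So the bound holds for all $\xi$. Finally,
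\[ \sup_j|\mu_j*f|\leq\sup_j|\nu_{s_j}*f|+\Big(\sum_j|(\mu_j-\nu_{s_j})*f|^2\Big)^{1/2}, \]
and \eqref{eq:goal} follows from \eqref{eq:stein} and Plancherel's theorem.

\smallskip
(ii) Let $W$ be as in Example~\ref{ex:W}, and put $V(u):=\int_{-\infty}^uW$. Then $V\in\cE_N$, so $V(u)=\xi\cdot\Gamma(e^u)$ for some non-zero $\xi\in\R^N$. On $(-\infty,0]$ we have $0<V'\leq1$, and $V$ increases from $0$ to $S$ by \eqref{eq:W}.

Let $x^\perp$ denote the component of $x$ orthogonal to $\xi$. For $T>0$, let $f$ be the indicator function of the set
\[ \{x\in\R^N\mid|\xi\cdot x|\leq1,\ |x^\perp|\leq T+\sqrt N\}. \]
Suppose that $0<\xi\cdot x\leq S$ and $|x^\perp|\leq T$. Choose $r\in(0,1]$ with $V(\log r)=\xi\cdot x$. For $r/e\leq t\leq r$ we have $|\xi\cdot(x-\Gamma(t))|\leq1$ and $|\Gamma(t)|\leq\sqrt N$, so $f(x-\Gamma(t))=1$. Thus $\cM_\Gamma f(x)\geq\frac12(1-1/e)\geq\frac14$.

Comparing volumes and letting $T\to\infty$, we obtain $\|\cM_\Gamma\|_p\geq\frac14(S/2)^{1/p}$. Also $\|\cM_\Gamma\|_p\geq1$, because $\cM_\Gamma f\geq|f|$ for continuous $f$. The two bounds together give (ii).
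\end{proof}

\begin{cor}\label{cor:moment}
For $d\geq2$ and $2\leq p<\infty$, the moment curve $\Gamma(t)=(t,t^2,\dots,t^d)$ satisfies
\[ c\,(\log d)^{1/p}\leq\|\cM_\Gamma\|_p\leq C(\log d)^{1/p}. \]
\end{cor}

\section{Comparing the bounds}\label{sec:compare}

A set $\Lambda$ of $N$ positive integers with largest element $d$ satisfies
\[ S(\Lambda)\leq1+\log N\leq1+\log d. \]
So the bounds in terms of the M\"untz sum imply the bounds in terms of the number of monomials, and these imply the bounds in terms of the degree in \cite{Pa08,PP,Pa10}. The following cases show that the first inequality can lose a great deal. In each of them, $\Gamma$ is the monomial curve with exponents $\Lambda$.
\begin{itemize}
\item If $\Lambda$ consists of the first $N$ odd integers, then $B(\Lambda)$ has order $\log N$ and $\|\cM_\Gamma\|_2$ has order $\sqrt{\log N}$.
\item If $\Lambda$ consists of the first $N$ odd primes, the orders are $\log\log N$ and $\sqrt{\log\log N}$.
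\item If $\Lambda$ consists of the first $N$ squares, both quantities are bounded independently of $N$.
\end{itemize}

The Hilbert transform along a curve $\Gamma$ has the Fourier multiplier $I(-\xi\cdot\Gamma)$. Hence its norm on $L^2$ equals $B(\Lambda)$ for the monomial curve, and is at most $C(1+S(\Lambda))$ for every curve with components in $\cP(\Lambda)$. Moreover, for fixed $a$ and $b$, the estimates in Theorem~\ref{thm:operator} and \eqref{eq:scalar} pass to locally uniform limits of the phase. They therefore hold for real entire phases whose exponents have finite M\"untz sum.

Two related questions are not settled here. For $1<p<2$, Theorem~\ref{thm:maximal} gives only a lower bound. The usual extension of an $L^2$ estimate to this range uses decay of $\widehat{\mu_j}(\xi)$ in $j-v(\xi)$, and Example~\ref{ex:far} shows that this decay can start as late as $j-v(\xi)\approx d$. Secondly, Theorem~\ref{thm:operator} concerns convolution operators. For the general phases $P(x,y)$ of \cite{RS}, the restriction $t\mapsto P(x,x-t\theta)$ need not be sparse when $P$ is, so our argument does not apply.

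\end{document}
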